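# Exact counting of the interaction-sensitive states of a trapped two-component ideal Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an isotropic harmonic trap, the eigenstates of a two-component ideal Fermi gas that feel an $s$-wave contact interaction are generated by a Faddeev ansatz. The ansatz overcounts them, because some of its solutions have a zero wavefunction. We prove, for all particle numbers and masses, that the exact count obeys a product formula with finitely many terms for each cluster size. We find all the unphysical solutions for $3+1$, $2+2$ and $4+1$ fermions, at every energy and angular momentum. We also determine exactly when the Pauli-type solutions of Endo and Castin are the only unphysical ones.

## 1. Introduction and motivations

We study $a$ spin $\uparrow$ fermions of mass $m_\uparrow$ and $b$ spin $\downarrow$ fermions of mass $m_\downarrow$, without interactions, in a three-dimensional isotropic harmonic trap of common angular frequency $\omega$. We set $N=a+b$ and $t=m_\uparrow/(m_\uparrow+m_\downarrow)\in(0,1)$. An eigenstate is *interaction-insensitive* if its wavefunction vanishes whenever two opposite-spin particles meet. In each energy level, the orthogonal complement of these states is *interaction-sensitive*: it is the part that a weak contact interaction shifts.

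Endo and Castin [1] generated the sensitive states from one $s$-wave pair and $N-2$ spectators. The difficulty is that the antisymmetrised sum of these Faddeev components can vanish. For $2+1$ fermions there is one such *unphysical* solution [2]. For four fermions, a formal argument in [1] produced a family that we call of *Pauli type*, pictured as having a spectator in the trap ground state. It accounts for the numerical $3+1$ spectrum of [3] in the range computed there, but was not shown to be complete. For $2+2$ fermions it is incomplete, and the missing solutions were sought channel by channel. No count was obtained for $N\geq5$.

The later work that we know of [4,5] concerns the fourth cluster coefficient conjectured in [1], which is not our subject. In other few-body problems, redundant basis states are usually removed numerically [6,7]. Zero modes and cluster properties of sums of pair operators have also been studied for one-loop anomalous dimensions [8].

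We prove the following.

- For every $N$ and $t$, the sensitive spectrum is fixed by finitely many integers through a product formula (Theorem 1).
- For $2+2$ fermions, the missing solutions form one explicit family (Theorem 2).
- For $a\geq b\geq 1$, all unphysical solutions are of Pauli type if and only if $b=1$ and either $a\leq3$, or $a=4$ with $m_\uparrow\neq m_\downarrow$. For $4+1$ equal masses there is exactly one more (Theorems 3 and 4).

The proof of Theorem 1 combines two classical ideas: Tate's method of adjoining generators to remove relations [9], and the compactness of connected $N$-body kernels due to Weinberg and van Winter [10].

Section 2 turns the problem into one about polynomials. Section 3 treats arbitrary particle numbers, and section 4 finds the unphysical solutions explicitly. Section 5 draws the consequences for the spectrum, and section 6 concludes.

## 2. The algebraic building blocks

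We first recall the symmetry of the trapped gas, then express the Faddeev ansatz in terms of creation operators.

### 2.1 Primary states and their towers

Take the particles to be distinguishable for the moment. Let $\mathbf p_i$ be $\sqrt{m_i}$ times the vector creation operator of particle $i$. A state is a polynomial in the $\mathbf p_i$ applied to the ground state, and degree $d$ corresponds to the energy $(d+3N/2)\hbar\omega$. Set

$$\hat p_i=\Big(\mathbf p_i,\frac{p_i^2}{2m_i}\Big),\qquad \hat P=(\mathbf P,E)=\sum_i\hat p_i .$$

We treat the $\mathbf p_i$ as complex variables. The product $\mathbf p\cdot\mathbf q$ is bilinear, and $\mathbf p$ is *null* if $p^2=0$.

The operators $\mathbf P$ and $E$ excite the centre of mass and the breathing mode. With their adjoints they generate a Lie algebra $\mathfrak g$. A *primary* is a state annihilated by $\mathbf P^\dagger$ and $E^\dagger$. We use the following standard facts [11] about the Hilbert space $\mathcal H_C$ of a set $C$ of at least two particles.

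- The primaries of degree $d$ are the harmonic homogeneous polynomials of degree $d$ in the mass-weighted relative coordinates. Their scaling exponent, as defined in [1], is $s=d+(3|C|-5)/2$.
- Multiplying a primary by all polynomials in $\hat P$ gives an irreducible representation of $\mathfrak g$, a *tower* of degree $d$. Its isomorphism class depends only on $C$ and $d$.
- $\mathcal H_C$ is an orthogonal sum of towers, and every degree occurs.

A *module* is an orthogonal sum of such towers, with finitely many of each degree. It is *finite* if there are finitely many in all. Tensor products of modules or one-particle spaces on disjoint sets are again modules. A map commuting with $\mathfrak g$ is determined by its restriction to primaries and has the same norm. Primaries are the orthogonal complement of the multiples of $\mathbf P$ and $E$, so they can be identified with states modulo $\hat P$.

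We count states by the character $\operatorname{Tr}(x^dR)$, with $R\in O(3)$. One particle and the tower on a scalar primary of degree zero have characters

$$V=\frac1{\det(1-xR)},\qquad W=\frac{V}{1-x^2}.$$

We write $\lambda_k$ for the character of a $k$-th exterior power.

### 2.2 The Faddeev map and the solutions of Pauli type

The relative motion of particles $i,j$ is excited by $\mathbf p_i/m_i-\mathbf p_j/m_j$. Their $s$-wave states are therefore the polynomials in $\hat p_i+\hat p_j$ and in the other particles' variables. Call this space $\mathcal W_{ij}$.

An energy eigenstate vanishes at $\mathbf r_i=\mathbf r_j$ if and only if it is orthogonal to $\mathcal W_{ij}$. Indeed, only relative $s$-wave orbitals are nonzero at the origin, and all of them are. They multiply functions of the remaining coordinates that have distinct energies, and so cannot cancel. Thus the sensitive states are the antisymmetric vectors of $\sum\mathcal W_{ij}$, summed over opposite-spin pairs.

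From now on $\mathbf k_j$ denotes the variables of the $\downarrow$ particles when the distinction matters. Modulo $\hat P$, a Faddeev component is a polynomial $D$ in the spectators, antisymmetric within each species. Define

$$(\delta F)(\mathbf p_0,\dots,\mathbf p_n)=\sum_i(-1)^iF(\mathbf p_0,\dots,\mathbf p_{i-1},\mathbf p_{i+1},\dots,\mathbf p_n).$$

This adds the constant orbital to a Slater determinant, so $\delta^2=0$. The Faddeev ansatz is the map

$$\Phi D=\delta_\uparrow\delta_\downarrow D \pmod{\hat P}, \tag{1}$$

and the unphysical solutions form its kernel.

Call $D$ *reduced* if it vanishes whenever one of its arguments is zero. Every $D$ is uniquely the sum of a reduced polynomial and of determinants containing the constant orbital. The latter lie in $\ker\Phi$. They are the solutions of Pauli type, which thus exist for all $N>2$, as expected in [1]. They exhaust the kernel exactly when $\Phi$ is injective on reduced polynomials.

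Let $I_{a,b}$, $S_{a,b}$ and $U_{a,b}$ be the characters of the insensitive states, the sensitive primaries and the unphysical solutions. For $a,b\geq1$,

$$I_{a,b}=\lambda_a(V)\lambda_b(V)-WS_{a,b},\qquad S_{a,b}=\lambda_{a-1}(V)\lambda_{b-1}(V)-U_{a,b}. \tag{2}$$

## 3. The sensitive spectrum for arbitrary particle numbers

### 3.1 The general result

Write $\operatorname{Exp}[f]=\exp\sum_{j\geq1}f(z^j,w^j,x^j,R^j)/j$.

**Theorem 1.** *For any masses,*

$$\sum_{a,b\geq0}(-z)^a(-w)^bI_{a,b}=\operatorname{Exp}\Big[-(z+w)V-W\sum_{a,b\geq1}g_{a,b}\,z^aw^b\Big], \tag{3}$$

*where each $g_{a,b}$ is a polynomial in $x$ whose coefficients are integer combinations of characters of $O(3)$. Moreover, on the sensitive states, the sum of the projectors onto the $\mathcal W_{ij}$ is bounded below by a positive constant that depends on $a,b,t$ but not on the energy.*

Equation (3) can always be solved with power series $g_{a,b}$. The content of the theorem is that these series terminate.

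### 3.2 Two overlapping clusters

For $B\subset C$ with $|B|\geq2$, let $\Pi_B^n$ project onto the states in which the particles of $B$ lie in towers of degree at most $n$.

**Lemma.** *Let $C=B\cup B'$ with $B\cap B'\neq\emptyset$. For fixed $n$, the norm of $\Pi_B^n\Pi_{B'}^n$ on the primaries of $\mathcal H_C$ of degree $d$ tends to zero as $d\to\infty$.*

*Proof.* Let $X$ be the Euclidean space of mass-weighted relative coordinates of $C$, and $Y,Y'\subset X$ those of $B,B'$. Since the clusters share a particle, $Y+Y'=X$, and the orthogonal projection of $Y$ on $Y'$ has rank at least 3. The projector $\Pi_B^n$ selects the representations of $SO(Y)$ given by spherical harmonics of degree at most $n$.

Take unit primaries $f_d,f'_d$ in the ranges of the two projectors. We must show that $\langle f_d,f'_d\rangle\to0$. Let

$$\mathcal N=\{\zeta=\mathbf x+i\mathbf y\in X_{\mathbb C}:\ \zeta\cdot\zeta=0,\ |\zeta|=1\}.$$

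This compact manifold is homogeneous under $SO(X)$. By Schur's lemma, $\langle f,f'\rangle=c_d\int_{\mathcal N}\bar ff'\,d\zeta$ for harmonic polynomials of degree $d$. A unit primary $f$ thus defines a probability measure $\mu_f=c_d|f|^2d\zeta$.

*Support of the limiting measures.* For $A\in\mathfrak{so}(Y)$, put $J=\bar\zeta\cdot iA\zeta=-2\mathbf x\cdot A\mathbf y$ and $Af=(A\zeta)\cdot\nabla f$. The vector field $\tau=iA\zeta-J\zeta$ is tangent to $\mathcal N$, and homogeneity gives

$$\tau|f|^2=2\operatorname{Re}(i\bar f\,Af)-2d\,J|f|^2 .$$

On the range of $\Pi_B^n$, $\|Af\|$ is bounded independently of $d$. Multiplying by $J$ and integrating by parts gives $\int J^2d\mu_f=O(1/d)$. Weak limits are therefore supported in

$$Z=\{\zeta:\mathbf x_Y\wedge\mathbf y_Y=0\},$$

where the subscript denotes projection. Define $Z'$ in the same way from $Y'$.

*Orbits.* The $SO(Y)$-orbit of a point of $Z$ meets $Z'$ in a set of zero Haar measure. To see this, change the phase of $\zeta$ so that $\mathbf y_Y=0$. Then $\mathbf y$ is fixed along the orbit, and $\mathbf y_{Y'}\neq0$.

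If $\mathbf x_Y\neq0$, it sweeps a sphere of $Y$. The condition $\mathbf x_{Y'}\in\mathbb R\mathbf y_{Y'}$ confines it to a proper affine subspace, by the rank bound above. If $\mathbf x_Y=0$, the independent vectors $\mathbf x,\mathbf y$ lie in $Y^\perp$. The projection on $Y'$ is injective there, so $\zeta\notin Z'$.

*Conclusion.* The $SO(Y)$-orbit of $f_d$ spans a space of dimension bounded independently of $d$. Sum $\mu_f$ over an orthonormal basis of this space. The result $\nu_d$ is an invariant measure of bounded mass, with $\nu_d\geq\mu_{f_d}$.

Any subsequence has a further subsequence along which $\nu_d\to\nu$ and $\mu_{f'_d}\to\nu'$ weakly. The measure $\nu$ is invariant and supported in $Z$, so $\nu(Z')=0$ by Fubini's theorem, whereas $\nu'$ is supported in $Z'$. Choose a continuous $0\leq\phi\leq1$ that equals 1 on $Z'$ and has $\int\phi\,d\nu<\epsilon$. By Cauchy–Schwarz,

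$$|\langle f_d,f'_d\rangle|\leq\Big(\int\phi\,d\nu_d\Big)^{1/2}+\Big(\int(1-\phi)\,d\mu_{f'_d}\Big)^{1/2}.$$

The upper limit is at most $\sqrt\epsilon$, and $\epsilon$ is arbitrary. ∎

### 3.3 Removing the relations cluster by cluster

For each set $C$ of labelled particles with given spins we construct a space $X_C$, graded by an integer *height* $h$. Put

$$\mathcal T_C=\bigoplus_\pi\bigotimes_{B\in\pi}X_B=\mathcal T'_C\oplus X_C .$$

Here $\pi$ runs over the set partitions of $C$, and $\mathcal T'_C$ collects those with at least two blocks. Heights add, and exchanging factors of heights $h,h'$ gives a sign $(-1)^{hh'}$.

Each $X_B$ comes with a map into $\mathcal T'_B$ that commutes with $\mathfrak g$ and lowers $h$ by one. Let $\partial_B$ be this map applied to the factor $X_B$, with the sign rule. It is zero on summands where $B$ is not a block. Put $\partial=\sum_B\partial_B$. The definition is inductive:

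- For one particle, $X_{\{i\}}$ is its Hilbert space, with $h=0$ and the zero map.
- For an opposite-spin pair, $X_{\{i,j\}}$ is a copy of its $s$-wave tower, with $h=1$, and the map is the inclusion. For equal spins, $X_{\{i,j\}}=0$.
- For $|C|\geq3$, let $L'=\partial\partial^\dagger+\partial^\dagger\partial$ on $\mathcal T'_C$. Then $X_C$ is a copy of the positive-height part of $\ker L'$, with heights raised by one, and the map is the inclusion.

Each $X_B$ is mapped into $\ker\partial$, so $\partial^2=0$. Energy levels are finite-dimensional, so $\ker L'$ represents the homology $\ker\partial/\operatorname{im}\partial$ of $\mathcal T'_C$. Adjoining $X_C$ removes this homology at positive height and creates none. Hence **$\mathcal T_C$ has no homology at positive height**.

The parts of $\mathcal T_C$ of heights 0 and 1 are $\mathcal H_C$ and $\bigoplus\mathcal W_{ij}$, and $\partial$ sums the components. The homology at height 0 is thus the insensitive space. The whole construction commutes with $O(3)$ and with spin-preserving relabellings.

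### 3.4 Each cluster needs only finitely many towers

We prove by induction that, for $|C|\geq2$:

(i) $X_C$ is a finite module;

(ii) the Laplacian $L_C=\partial\partial^\dagger+\partial^\dagger\partial$ of $\mathcal T_C$ is bounded below by a positive constant at positive height.

Both are clear for pairs. Let $|C|\geq3$, assume them for smaller sets, and work in $\mathcal T'_C$. The $\partial_B$ are bounded, since they are built from isometric inclusions.

**Bound clusters.** On a summand in which $B$ is a union of blocks, let $\Pi_B^n$ project the product of these blocks onto its towers of degree at most $n$. On other summands let it be zero. Say that a bounded operator $A$ *binds* $B$ if

$$\|(1-\Pi_B^n)A\|\to0\qquad(n\to\infty).$$

Such operators form a norm-closed linear space, stable under multiplication on the right. We need three facts.

1. If $B\subset B'$ or $B\cap B'=\emptyset$, then $\partial_B$ and $\partial_B^\dagger$ commute with $\Pi_{B'}^n$.
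2. By (i), $\partial_B$ and $\partial_B^\dagger$ bind $B$. Likewise the projector $1_\pi$ on a summand binds each non-singleton block of $\pi$.
3. If $B\cap B'\neq\emptyset$, then $\Pi_B^n\Pi_{B'}^n$ binds $B\cup B'$.

Fact 3 follows from the Lemma. Indeed, by (i), each factor $X_{B''}$ embeds, as a representation of $\mathfrak g$, in finitely many copies of $\mathcal H_{B''}$.

**Connected words.** A *word* is a product $u_r\cdots u_11_\pi$ with $u_j\in\{\partial_{B_j},\partial_{B_j}^\dagger\}$. Its *connectivity* is the finest partition in which every $B_j$ and every block of $\pi$ lies inside a block. We claim that a word binds each non-singleton block of its connectivity.

This holds for $r=0$. Suppose it holds for $A$, and let $u$ be $\partial_B$ or $\partial_B^\dagger$. Blocks disjoint from $B$ remain bound by fact 1, and $uA$ binds $B$ by fact 2. Suppose that $uA$ binds some $B^*\supset B$, and that $A$ binds a block $B'$ meeting $B$. With errors that vanish in norm as $n\to\infty$,

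$$uA\simeq\Pi_{B^*}^nuA=u\Pi_{B^*}^nA\simeq u\Pi_{B^*}^n\Pi_{B'}^nA .$$

By facts 1 and 3, the last operator binds $B^*\cup B'$. So does $uA$. Adding the blocks one at a time proves the claim. In particular a *connected* word, whose connectivity is the one-block partition $\hat1$, binds $C$.

**Inclusion–exclusion.** For a partition $\sigma\neq\hat1$, the subspace $\bigotimes_{B\in\sigma}\mathcal T_B$ is the sum of the summands refining $\sigma$. Its Laplacian is $L_\sigma=\sum_{B\in\sigma}L_B$. By (ii), all these operators are at least some $c>0$ at positive height. Put $L_{\hat1}=L'$, and extend $f(L_\sigma)$ by zero outside its subspace.

For a polynomial $f$, the operator $f(L')$ is a finite combination of words. The operator $f(L_\sigma)$ consists of exactly those terms whose connectivity refines $\sigma$. The Möbius function of the partition lattice satisfies $\sum_{\sigma\geq\rho}\mu(\sigma,\hat1)=\delta_{\rho,\hat1}$. Therefore

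$$\sum_\sigma\mu(\sigma,\hat1)\,f(L_\sigma) \tag{4}$$

contains only connected words, and binds $C$. By uniform approximation, this remains true for continuous $f$.

Choose $f=1$ on $[0,c/2]$ and $f=0$ on $[c,\infty)$. At positive height, (4) reduces to $f(L')$. Its norm on primaries of degree $d$ thus tends to zero, so $L'>c/2$ on these primaries for large $d$. This proves (i).

For large $d$, $L_C$ coincides with $L'$ on primaries. The remaining primaries form a finite-dimensional space, on which $L_C$ has no kernel at positive height. This proves (ii).

### 3.5 Counting the fermionic states

Take the part of $\mathcal T_C$ that is antisymmetric within each species, and sum over $a,b$. Exchanging two identical blocks $B$ of height $h$ gives a sign $(-1)^{|B|+h}$. We thus obtain the Fock space built on the antisymmetric parts of the $X_B$. These are bosonic when $|B|+h$ is even and fermionic otherwise.

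Compute the trace of $(-1)^h(-z)^a(-w)^bx^dR$ in two ways. Only the homology contributes, which gives the left side of (3). The Fock-space trace gives the right side, with

$$g_{a,b}=-\sum_h(-1)^{a+b+h}\,\big[\text{character of the antisymmetric primaries of }X_C\text{ of height }h\big].$$

Sets of two or more particles of a single species have $X_C=0$. By (i), $g_{a,b}$ is a polynomial.

Finally, at height 0, $\partial\partial^\dagger$ is the sum of the projectors onto the $\mathcal W_{ij}$. Its nonzero eigenvalues are eigenvalues of $L_C$ at height 1, so (ii) gives the stated lower bound. This proves Theorem 1. ∎

## 4. The unphysical solutions in explicit form

We now solve $\Phi D=0$ directly. This section does not use Theorem 1.

### 4.1 All the solutions for $2+2$ fermions

**Theorem 2.** *For every mass ratio, the unphysical $2+2$ solutions are exactly*

$$D(\mathbf p,\mathbf k)=f_\uparrow(\mathbf p)+f_\downarrow(\mathbf k)+u(\hat p+\hat k), \tag{5}$$

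*where $f_\uparrow,f_\downarrow$ are arbitrary polynomials and $u$ is an odd polynomial in four variables.*

The last term describes two $s$-wave pairs in a state that is odd under their exchange. The bosonic nature of such pairs was used in section 5 of [1] for the virial conjecture. Theorem 2 shows that it also accounts for all the missing unphysical solutions.

*Proof.* The equation is

$$D(\mathbf p_1,\mathbf k_1)+D(\mathbf p_2,\mathbf k_2)-D(\mathbf p_1,\mathbf k_2)-D(\mathbf p_2,\mathbf k_1)=0\pmod{\hat P}, \tag{6}$$

and (5) clearly solves it. For the converse, put $\mathsf M=\nabla_{\mathbf p}\otimes\nabla_{\mathbf k}D$ and $m=m_\uparrow+m_\downarrow$. Introduce $\mathbf s,\mathbf v$ by

$$\mathbf p/m_\uparrow=\mathbf s/m+(1-t)\mathbf v,\qquad \mathbf k/m_\downarrow=\mathbf s/m-t\mathbf v .$$

Fixing $\hat s=\hat p+\hat k$ amounts to fixing $\mathbf s$ and $v^2$.

*Step 1: a relation on each sphere.* Let pair 1 have variables $(\mathbf s,\mathbf v)$ and pair 2 have $(-\mathbf s,\mathbf y)$. Then $E=0$ fixes $y^2$ in terms of $\hat s$. Apply to (6) the two operators

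$$\boldsymbol\xi\cdot(\nabla_{\mathbf p_1}-\nabla_{\mathbf k_2}),\qquad \boldsymbol\eta\cdot(\nabla_{\mathbf k_1}-\nabla_{\mathbf p_2}).$$

Each annihilates $\mathbf P$. Their product annihilates $E$ and the last two terms of (6). Their separate actions on $E$ vanish when

$$\boldsymbol\xi\cdot[2\mathbf s/m+(1-t)\mathbf v+t\mathbf y]=0,\qquad \boldsymbol\eta\cdot[2\mathbf s/m-t\mathbf v-(1-t)\mathbf y]=0 .$$

Under these conditions, and on $\hat P=0$,

$$\boldsymbol\xi\cdot\mathsf M(\mathbf s,\mathbf v)\boldsymbol\eta=-\boldsymbol\eta\cdot\mathsf M(-\mathbf s,\mathbf y)\boldsymbol\xi .$$

Take $\mathbf s$ real, distinct real $\mathbf v,\mathbf v'$ of equal length, and independent real $\boldsymbol\xi,\boldsymbol\eta$ perpendicular to $\mathbf v-\mathbf v'$. The two conditions define the same line of $\mathbf y$ for $\mathbf v$ and for $\mathbf v'$. This line has a real direction, so it meets the complex sphere of prescribed $y^2$. Hence

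$$\mathsf M(\mathbf s,\mathbf v)-\mathsf M(\mathbf s,\mathbf v')\in\mathcal E(\mathbf v-\mathbf v'),\qquad \mathcal E(\mathbf n)=\mathbf n\otimes\mathbb C^3+\mathbb C^3\otimes\mathbf n . \tag{7}$$

*Step 2: solving (7).* Fix three points on the sphere. The three differences of $\mathsf M$ sum to zero, and lie in five-dimensional spaces that together span eight dimensions. The three values of $\mathsf M$ thus depend on at most $9+15-8=16$ parameters.

These values determine $\mathsf M$ off the plane of the three points, because $\mathcal E(\mathbf n_1)\cap\mathcal E(\mathbf n_2)\cap\mathcal E(\mathbf n_3)=0$ for independent $\mathbf n_i$. By continuity they determine it on the whole sphere. The matrices

$$\mathsf M_0+\mathbf v\otimes\mathbf c+\mathbf c'\otimes\mathbf v+c''\,\mathbf v\otimes\mathbf v$$

give 16 independent solutions of (7), hence all of them. Expanding $\mathsf M$ in harmonic polynomials of $\mathbf v$ shows that the coefficients are polynomials in $\mathbf s$ and $v^2$. Equivalently, there are unique polynomials $T_{\mu\nu}$ such that

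$$\mathsf M_{ij}=T_{\mu\nu}(\hat s)\,\frac{\partial\hat p^\mu}{\partial p_i}\frac{\partial\hat k^\nu}{\partial k_j}. \tag{8}$$

*Step 3: integration.* Put $\Gamma_{\rho\mu\nu}=\partial_\rho T_{\mu\nu}-\partial_\mu T_{\rho\nu}$. The curl of $\mathsf M$ in $\mathbf p$ is zero. Hence $\Gamma$ vanishes when its first two arguments lie in the hyperplane $\{(\mathbf e,\mathbf e\cdot\mathbf p/m_\uparrow)\}$ and its third is $(\mathbf e',\mathbf e'\cdot\mathbf k/m_\downarrow)$.

At fixed $\hat s$, let $\mathbf v$ run over a circle of axis $\mathbf e'$. The third argument stays fixed, and three points of the circle give hyperplanes with independent equations. A two-form vanishing on three such hyperplanes is zero. The third arguments so obtained span the whole space, so $\Gamma=0$.

The same reasoning applies to $\mathbf k$. Thus $\partial_\rho T_{\mu\nu}$ is totally symmetric, and $T_{\mu\nu}=\partial_\mu\partial_\nu u+\Omega_{\mu\nu}$ with $u$ a polynomial and $\Omega$ constant and antisymmetric. Therefore

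$$D=f_\uparrow(\mathbf p)+f_\downarrow(\mathbf k)+u(\hat s)+\Omega(\hat p,\hat k).$$

*Step 4: parity.* With $\hat s=\hat p_1+\hat k_1$ and $\hat s'=\hat p_1+\hat k_2$, equation (6) becomes

$$u(\hat s)+u(-\hat s)-u(\hat s')-u(-\hat s')=2\Omega(\hat s,\hat s').$$

Generic values of $(\hat s,\hat s')$ are attained on $\hat P=0$. Indeed, they constrain $\mathbf p_1$ to a sphere and to two planes with normals $\mathbf s\pm\mathbf s'$, and these have a common complex point. The identity thus holds for independent arguments. Setting $\hat s'=0$ shows that $u$ is odd up to a constant, and then $\Omega=0$. ∎

By the uniqueness of $T$ in (8), an odd $u$ is of the form $f_\uparrow+f_\downarrow$ only if it is linear. Writing $\chi=\operatorname{Tr}R$, we get

$$U_{2,2}=2V-1+W_--x\chi-x^2, \tag{9}$$

where the character of the odd polynomials is

$$W_-=\frac12\left[\frac1{(1-x^2)\det(1-xR)}-\frac1{(1+x^2)\det(1+xR)}\right].$$

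All these solutions have the natural parity $(-1)^\ell$. At scaling exponent $2n+\ell+7/2$, a basis for $u$ is $s_0^j\,|\mathbf s|^{2(n-j)+\ell}Y_\ell^{\rm m}$, with $0\leq j\leq n$ and $j+\ell$ odd. Here $s_0$ is the last component of $\hat s$. The number of unphysical solutions, for all $\ell$ and $n$, is therefore

$$\frac{\bar{\mathcal D}_{\ell,n}}{2\ell+1}=2+\left\lfloor\frac{n+1+(\ell\bmod2)}2\right\rfloor-\theta_{\ell,n}, \tag{10}$$

where $\theta_{\ell,n}=1$ for $(\ell,n)=(0,0),(0,1),(1,0)$ and is zero otherwise.

The table compares (10) with the numerical results of [3], as reported in [1]. All entries are divided by $2\ell+1$.

| $(\ell,n)$ | 0,0 | 0,1 | 0,2 | 0,3 | 1,0 | 1,1 | 1,2 | 2,0 | 2,1 | 2,2 |
|---|---|---|---|---|---|---|---|---|---|---|
| Faddeev components [1] | 1 | 3 | 6 | 10 | 2 | 6 | 12 | 3 | 9 | 18 |
| Unphysical, from (10) | 1 | 2 | 3 | 4 | 2 | 3 | 4 | 2 | 3 | 3 |
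| Sensitive, from [3] | 0 | 1 | 3 | 6 | 0 | 3 | 8 | 1 | 6 | 15 |

In every column, the last entry is the difference of the first two.

### 4.2 All the solutions for $a+1$ fermions with $a\leq4$

For $b=1$, eliminate $\mathbf k=-\sum\mathbf p_i$. Then $\Phi D=0$ means that $F=\delta D$ is divisible by

$$Q=(1-t)\sum_ip_i^2+t\Big(\sum_i\mathbf p_i\Big)^2 .$$

**Theorem 3.** *There is no nonzero reduced unphysical solution for $a\leq3$, nor for $a=4$ with $t\neq1/2$. For $a=4$ and $t=1/2$, the reduced solutions are the multiples of*

$$D_*=Q(\mathbf p_1,\mathbf p_2,\mathbf p_3)\det(\mathbf p_1,\mathbf p_2,\mathbf p_3). \tag{11}$$

That $D_*$ is a solution is shown in section 4.3.

*Proof for $a\leq3$.* Take real, affinely independent $\mathbf p_1,\dots,\mathbf p_a$. Replace one of them by $\mathbf p_0$ and require $Q=0$. This gives $a$ spheres for $\mathbf p_0$, with real, affinely independent centres, so they have a common complex point. At that point all terms of $\delta F=0$ vanish except $F(\mathbf p_1,\dots,\mathbf p_a)$, which must then vanish too. Hence $F=0$, and a reduced $D$ is zero.

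*Proof for $a=4$.* Let $D\neq0$ be a reduced solution, of degree $n\geq1$ in its first argument. Let $D_n$ be its part of that degree, and put

$$\mathsf N(\mathbf p)=\nabla_3\otimes\nabla_4D_n(\mathbf p,\mathbf p_3,\mathbf p_4).$$

Write $F=QG$. On $Q=0$, the matrix $\nabla_3\otimes\nabla_4F$ lies in

$$\nabla_3Q\otimes\mathbb C^3+\mathbb C^3\otimes\nabla_4Q+\mathbb C\,\mathrm{Id}.$$

This space has dimension six whenever both gradients are nonzero, so it varies continuously with them. Only the two terms of $\delta D$ that contain both $\mathbf p_3$ and $\mathbf p_4$ contribute to the matrix.

Fix $\mathbf p_3,\mathbf p_4$ and send $(\mathbf p_1,\mathbf p_2)$ to infinity along $Q=0$. By the implicit function theorem, the limiting direction can be any nonzero point of the cone

$$Q_2=p_1^2+p_2^2+2t\,\mathbf p_1\cdot\mathbf p_2=0 .$$

Both gradients become parallel to $\mathbf s=\mathbf p_1+\mathbf p_2$. On this cone, for $\mathbf s\neq0$, we obtain

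$$\mathsf N(\mathbf p_1)-\mathsf N(\mathbf p_2)\in\mathcal E(\mathbf s)+\mathbb C\,\mathrm{Id}. \tag{12}$$

*Symmetric traceless part.* Fix a null $\boldsymbol\xi\neq0$. By (12), $\boldsymbol\xi\cdot\mathsf N\boldsymbol\xi$ takes the same value at $\mathbf p_1$ and $\mathbf p_2$ if $Q_2=0$ and $\boldsymbol\xi\cdot\mathbf s=0$. Choose coordinates with $p^2=\alpha\beta+\gamma^2$ and $\beta=\boldsymbol\xi\cdot\mathbf p$. The two conditions read

$$\beta_2=-\beta_1,\qquad(1-t)\beta_1(\alpha_1-\alpha_2)+\gamma_1^2+\gamma_2^2+2t\gamma_1\gamma_2=0 .$$

Two generic vectors $\mathbf p_1$ with the same $\beta_1$ have a common partner $\mathbf p_2$: subtract their equations to find $\gamma_2$, then solve for $\alpha_2$. Hence

$$\boldsymbol\xi\cdot\mathsf N(\mathbf p)\boldsymbol\xi=c(\boldsymbol\xi)(\boldsymbol\xi\cdot\mathbf p)^n,$$

with $c=0$ for odd $n$. The function $c$ is regular on the nonzero null vectors and homogeneous of degree $2-n$. It is therefore zero for $n>2$ and constant for $n=2$. So the symmetric traceless part of $\mathsf N$ vanishes unless $n=2$, when it is proportional to that of $\mathbf p\otimes\mathbf p$.

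*Antisymmetric part.* Represent it by a vector $\mathbf A(\mathbf p)$. By (12), $Q_2$ divides $\mathbf s\cdot[\mathbf A(\mathbf p_1)-\mathbf A(\mathbf p_2)]$. The quotient is antisymmetric and has degree $n-1$.

For $n=1$ the quotient is zero, so $\mathbf A=0$.

For $n=2$ it is $\mathbf e\cdot(\mathbf p_1-\mathbf p_2)$ for some $\mathbf e$. The terms of degrees zero and one in $\mathbf p_2$ give

$$\mathbf p\cdot\mathbf A=p^2\,\mathbf e\cdot\mathbf p,\qquad \mathbf A=2t(\mathbf e\cdot\mathbf p)\mathbf p-p^2\mathbf e .$$

Since $t\neq1$, these force $\mathbf e=0$ and $\mathbf A=0$.

For $n\geq3$, take $\mathbf p_1=\mathbf p$ and $\mathbf p_2=\kappa\boldsymbol\xi$, with $\boldsymbol\xi$ null and $\kappa=-p^2/(2t\,\boldsymbol\xi\cdot\mathbf p)$. Then

$$(\mathbf p+\kappa\boldsymbol\xi)\cdot\mathbf A(\mathbf p)=\kappa^n(\mathbf p+\kappa\boldsymbol\xi)\cdot\mathbf A(\boldsymbol\xi).$$

The left side has at most a simple pole on $\boldsymbol\xi\cdot\mathbf p=0$, so $\mathbf A(\boldsymbol\xi)=0$. As null vectors span $\mathbb C^3$, it follows that $p^2\mathbf A=2t(\mathbf p\cdot\mathbf A)\mathbf p$. Taking the product with $\mathbf p$ shows that $\mathbf A=0$ unless $t=1/2$.

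If $t=1/2$, then $\mathbf A=q(\mathbf p)\,p^2\mathbf p$ with $q$ a polynomial. On the cone, $\mathbf s\cdot\mathbf p_1=-p_2^2$ and $\mathbf s\cdot\mathbf p_2=-p_1^2$, so $q(\mathbf p_1)=q(\mathbf p_2)$ there. By the case $a=2$, $q$ is constant. A nonzero $\mathbf A$ thus requires $n=3$.

*Integration.* We have shown that

$$\mathsf N=c(\mathbf p_3,\mathbf p_4)\,\Theta(\mathbf p)+c'(\mathbf p,\mathbf p_3,\mathbf p_4)\,\mathrm{Id}.$$

Here $\Theta=\mathbf p\otimes\mathbf p$ if $n=2$, and $\Theta_{ij}=p^2\epsilon_{ijl}p_l$ if $n=3$ and $t=1/2$. In all other cases $c=0$. The curl in $\mathbf p_3$ vanishes, so for every $\boldsymbol\eta$,

$$\nabla_3c\times\Theta\boldsymbol\eta+\nabla_3c'\times\boldsymbol\eta=0 .$$

Take the product with $\boldsymbol\eta$. The vectors $\Theta\boldsymbol\eta\times\boldsymbol\eta$ span $\mathbb C^3$ as $\mathbf p,\boldsymbol\eta$ vary, so $\nabla_3c=0$, and then $\nabla_3c'=0$. The same holds for $\nabla_4$.

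Since $D$ is reduced, $D_n=\mathbf p_3\cdot\mathsf N\mathbf p_4$. Antisymmetry in $\mathbf p_3,\mathbf p_4$ leaves only one possibility: $t=1/2$, $n=3$ and $D_n\propto p^2\det(\mathbf p,\mathbf p_3,\mathbf p_4)$. Subtracting a multiple of $D_*$ then gives a reduced solution of lower degree, which must be zero. ∎

The exceptional solution is a pseudoscalar of degree 5, with scaling exponent 10. It matches the insensitive state obtained by antisymmetrising all five particles in the orbitals $1,p_x,p_y,p_z,p^2$. That state is an eigenstate at equal masses by the spin symmetry that also underlies the degeneracies of [12].

### 4.3 Extra solutions in all remaining cases

**Theorem 4.** *There are unphysical solutions not of Pauli type whenever $a,b\geq2$. For $b=1$ there are such solutions when $a\geq5$, and when $a=4$ with $t=1/2$.*

*Proof.* Let $a,b\geq2$. Single out two spectators $\mathbf p,\mathbf k$, and let $\mathbf K$ be the sum of the variables of the other $N-4$. Let $H$ be the product of the Slater determinants of the latter, in the orbitals $p_y,\dots,p_y^{a-2}$ and $k_y,\dots,k_y^{b-2}$. Take for $D$ the antisymmetrisation of

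$$(p_x+k_x+K_x/2)^3H .$$

Exchanging $(\mathbf p,\mathbf k)$ with the $s$-wave pair is an even permutation. On $\mathbf P=0$ it changes the sign of this expression, so $\Phi D=0$. The terms $p_x^2k_xH$ survive in $D$, since $\mathbf p,\mathbf k$ are the only arguments with no $y$-dependence. They involve every spectator, so $D$ is not of Pauli type.

Now let $b=1$. Let $G\neq0$ be a Slater determinant of $a$ orbitals that include $1,p_x,p_y,p_z$ and, if $t\neq1/2$, also $p^2$. Given $\mathbf p_0,\dots,\mathbf p_a$, the value of $Q$ with $\mathbf p_i$ omitted is

$$c_0+\mathbf c\cdot\mathbf p_i+(2t-1)p_i^2,$$

where $c_0$ and $\mathbf c$ do not depend on $i$. Thus $\delta(QG)$ is a determinant whose first row is a combination of the others, and it vanishes.

Setting $\mathbf p_0=0$ in this identity gives $QG=\delta D$, where $D=(QG)(\mathbf 0,\cdot)$ is reduced and nonzero. For $a=4$ this is $D_*$. ∎

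## 5. Implications for the spectrum and for the cluster expansion

Expanding (3) and using (2) gives

$$S_{a,1}=\sum_{j=1}^a(-1)^{j-1}g_{j,1}\lambda_{a-j}(V),\qquad S_{2,2}=g_{1,1}V^2-(g_{2,1}+g_{1,2})V+g_{2,2}-W_-,$$

where we used $g_{1,1}=1$ and $\lambda_2(W)=WW_-$. Theorems 2 and 3 then yield

$$\boxed{\,g_{1,1}=g_{2,1}=g_{3,1}=1,\qquad g_{2,2}=1+x\chi+x^2,\qquad g_{4,1}=1+\delta_{m_\uparrow,m_\downarrow}\,x^5\det R\,} \tag{13}$$

and the same values with the two species exchanged. These are polynomials, as Theorem 1 requires.

**Degeneracies for any $N$.** At $R=1$, equation (3) makes $S_{a,b}$ a rational function of $x$ with poles only at roots of unity. The number of sensitive primaries of degree $d$ is thus a quasi-polynomial for large $d$. It grows as $d^{3N-7}$.

Keep in (3) only the clusters of at most four particles, which are explicit and independent of the masses. At any root of unity, $V(x^j)$ has a pole of order at most 3 and $W(x^j)$ one of order at most 4. After division by $W$, each omitted term of $S_{a,b}$ has poles of order at most $3(N-5)$.

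This explicit formula therefore gives the degeneracy with an error $O(d^{3N-16})$, for every $N\geq5$ and every mass ratio. For $N=5$ it is exact for all but finitely many $d$, in each angular momentum and parity. In particular,

$$S_{3,2}=(V-1)\lambda_2(V)-V^2+(2+x\chi+x^2)V-VW_-+W-g_{3,2},$$

where only the polynomial $g_{3,2}$ is undetermined.

**High temperature.** Put $R=1$ and $x=e^{-\bar\omega}$, with $\bar\omega=\hbar\omega/k_BT\to0$. Then $V\sim\bar\omega^{-3}$ and $W\sim\bar\omega^{-4}/2$. By (3), the unphysical fraction of the Faddeev components is

$$\frac{U_{a,b}}{\lambda_{a-1}(V)\lambda_{b-1}(V)}=\frac{(a-1)(b-1)}4\,\bar\omega^2+O(\bar\omega^3).$$

The solutions of Pauli type contribute only $O(\bar\omega^3)$. For $a,b\geq2$ they are therefore a vanishing minority of the unphysical solutions at high temperature.

**Fourth cluster coefficient.** In the rewriting of $\Delta B_{2,2}$ in section 5.2 of [1], an unphysical solution of exponent $s$ contributes $(x^s-x^{s-1})/(2\sinh\bar\omega)$. That sum had to be truncated there, because the degeneracies were unknown. By (9), its exact value is $-x^{7/2}U_{2,2}/(1+x)$, evaluated at $R=1$.

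## 6. Conclusion

For all particle numbers and masses, the interaction-sensitive spectrum obeys the product formula (3), in which each cluster size contributes only a polynomial. The spectrum is now known completely for $3+1$, $2+2$ and $4+1$ fermions, and up to finitely many levels for $3+2$. The solutions of Pauli type are the only unphysical ones precisely for a single particle of one species with at most three of the other, or with four if the masses differ.

We have not computed $g_{3,2}$ or the $g_{a,b}$ with $a+b\geq6$, and our proof gives no explicit bound on their degrees. The value of $g_{4,1}$ shows that these polynomials can depend on the mass ratio.

## References

[1] S. Endo and Y. Castin, J. Phys. A **49**, 265301 (2016), arXiv:1512.06543.

[2] F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[3] D. Rakshit, K. M. Daily and D. Blume, Phys. Rev. A **85**, 033634 (2012).

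[4] Y. Hou and J. E. Drut, Phys. Rev. Lett. **125**, 050403 (2020).

[5] S. Endo and Y. Castin, C. R. Physique **23**, 41 (2022).

[6] P. Navrátil, B. R. Barrett and W. Glöckle, arXiv:nucl-th/9811074.

[7] J. Dohet-Eraly and M. Viviani, arXiv:1909.00783.

[8] S. K. Kehrein and F. Wegner, arXiv:hep-th/9405123; S. E. Derkachov, S. K. Kehrein and A. N. Manashov, arXiv:cond-mat/9610106.

[9] J. Tate, Illinois J. Math. **1**, 14 (1957).

[10] S. Weinberg, Phys. Rev. **133**, B232 (1964); C. van Winter, Mat.-Fys. Skr. Dan. Vid. Selsk. **2**, no. 8 (1964). For an algebraic formulation, see M. Damak and V. Georgescu, arXiv:0911.5126.

[11] F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006); Y. Nishida and D. T. Son, Phys. Rev. D **76**, 086004 (2007).

[12] K. M. Daily, D. Rakshit and D. Blume, Phys. Rev. Lett. **109**, 030401 (2012).
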